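# A short proof of Petrykiewicz's theorem and conjecture on Fourier series arising from Eisenstein series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrykiewicz studied the differentiability of the real and imaginary parts of $\sum \sigma_{k-1}(n)n^{-k-1}e^{2\pi inx}$. For $k=2$ she determined it under a technical hypothesis on $x$, by iterating a modular functional equation, and she conjectured the full answer for all even $k$. We give a short elementary proof of her theorem that uses neither modular forms nor a functional equation. The same argument removes the technical hypothesis and proves the whole conjecture, for every real $k>1$.

## 1. Introduction

For real $k>1$ put $\sigma_{k-1}(n)=\sum_{d\mid n}d^{k-1}$ and
$$
F_k(x)=\sum_{n\ge1}\frac{\sigma_{k-1}(n)}{n^{k+1}}\sin 2\pi nx,\qquad
G_k(x)=\sum_{n\ge1}\frac{\sigma_{k-1}(n)}{n^{k+1}}\cos 2\pi nx .
$$
Call $x$ a *$k$-Brjuno number* if it is irrational and its continued fraction convergents $p_n/q_n$ satisfy
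$$
\sum_{n\ge0}\frac{\log q_{n+1}}{q_n^{k}}<\infty .
$$
We write $\{y\}$ for the fractional part of $y$, $\|y\|$ for the distance from $y$ to $\mathbb Z$, and $\log^+=\max(\log,0)$.

### Previous results

The main theorem of Petrykiewicz [8, Theorem 2], announced in [7], involves two conditions on an irrational $x$:

- $(*)$ $\log q_{n+4}/q_n^2\to0$.
- $(**)$ $\log q_{n+3}/q_n^2\to0$, and only finitely many partial quotients of $x$ equal $1$.

**Theorem (Petrykiewicz).** *Let $x$ be irrational.*

1. *If $x$ is $2$-Brjuno and satisfies $(*)$ or $(**)$, then $F_2$ is differentiable at $x$. If $x$ is not $2$-Brjuno, then $F_2$ is not differentiable at $x$.*
2. *If $x$ satisfies $(*)$ or $(**)$, then $G_2$ is differentiable at $x$.*

She also proved that neither function is differentiable at a rational point, although $G_2$ has one-sided derivatives there [8, Theorem 1], and that $F_2$ has modulus of continuity $O(h\log(1/h))$ [8, Theorem 3]. Her proof derives a functional equation with an integral term from the quasi-modularity of the Eisenstein series $E_2$. It then iterates this equation along the Gauss map and estimates the resulting families of terms.

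She conjectured [8, Conjecture 1] that for every even $k\ge2$:

- the same statements hold at rational points;
- $G_k$ is differentiable at every irrational point;
- $F_k$ is differentiable at an irrational $x$ if and only if $x$ is $k$-Brjuno.

For even $k\ge4$, Pastor [5], extending [6], showed that the pointwise Hölder exponent of $F_k$ and $G_k$ at an irrational $x$ is $1+k/\mu(x)$, where $\mu(x)$ is the irrationality exponent. His results also give non-differentiability at the rationals and the $O(h\log(1/h))$ modulus of continuity for these $k$. Broucke and Vindas [1] simplified the computation of the exponent. The formula gives differentiability at non-Liouville irrationals. At Liouville numbers the exponent is $1$, which does not decide the question.

The criterion for $F_k$ is still stated as a conjecture in [4]. I know of no proof of it, and of no proof of the theorem above other than Petrykiewicz's.

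### The result

**Theorem.** *Let $k>1$ be real.*

**(A)** *For every real $x$, with the convention $\log0=-\infty$,*
$$
\lim_{h\to0}\frac{F_k(x+h)-F_k(x)}{h}=-2\pi\sum_{m\ge1}\frac{\log|2\sin\pi mx|}{m^k}\in(-\infty,+\infty].
$$
*The limit is finite, that is, $F_k$ is differentiable at $x$, if and only if $x$ is a $k$-Brjuno number.*

**(B)** *$G_k$ is differentiable at every irrational $x$, with*
$$
G_k'(x)=2\pi^2\sum_{m\ge1}\frac{\{mx\}-\frac12}{m^k}.
$$
*At a reduced fraction $p/q$ both one-sided derivatives exist and are finite, and the left one exceeds the right one by $2\pi^2\zeta(k)/q^k$.*

**(C)** *For every real $x$ and $0<|h|\le1$,*
$$
|F_k(x+h)-F_k(x)|\le2\pi\zeta(k)\,|h|\Bigl(\log\frac1{|h|}+2\Bigr).
$$
*If $x$ is $k$-Brjuno, the left side is at most $c|h|$, with $c$ depending only on $k$ and $x$.*

**What is new.** The main contribution is the proof. Its only ingredients beyond elementary calculus are the Fourier series of $\log(1-e^{2\pi iy})$, the Weierstrass M-test, and two textbook facts on continued fractions. The case $k=2$ contains Theorems 1, 2 and 3 of [8], with $(*)$ and $(**)$ removed. The case of even $k$ contains all of Conjecture 1 of [8]. Part (A) also gives a closed formula for $F_k'$, and shows that $F_k$ has derivative $+\infty$ wherever it has no finite derivative.

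**Credit.** Regrouping a divisor series as a sum of dilates of one function is classical; see Davenport [2]. For $G_k$ this route was suggested by Zagier, as recorded but not pursued in the introduction of [8]. Part (B) simply carries out his suggestion.

For $F_k$ the dilated function has an unbounded derivative. The point of this note is that Lemma 1(b) nevertheless permits termwise differentiation. That lemma is a form of the familiar fact that $\log(1/\|y\|)$ is a Muckenhoupt $A_1$ weight. Lemma 2 uses a standard splitting of Diophantine series; see Rivoal [9] for related convergence criteria. Both lemmas are proved below.

## 2. Proof of the theorem

### 2.1. Regrouping

Define the continuous $1$-periodic functions
$$
S(y)=\frac1{2\pi}\sum_{d\ge1}\frac{\sin2\pi dy}{d^2},\qquad
C(y)=\frac1{2\pi^2}\sum_{d\ge1}\frac{\cos2\pi dy}{d^2}.
$$
Since $\sigma_{k-1}(n)/n^{k+1}=\sum_{dm=n}d^{-2}m^{-k-1}$, absolute convergence gives
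$$
F_k(x)=2\pi\sum_{m\ge1}\frac{S(mx)}{m^{k+1}},\qquad
G_k(x)=2\pi^2\sum_{m\ge1}\frac{C(mx)}{m^{k+1}}.
$$
Write $D_f(y,u)=\bigl(f(y+u)-f(y)\bigr)/u$ for $u\ne0$. Then
$$
D_{F_k}(x,h)=2\pi\sum_{m\ge1}\frac{D_S(mx,mh)}{m^k},\qquad
D_{G_k}(x,h)=2\pi^2\sum_{m\ge1}\frac{D_C(mx,mh)}{m^k}. \tag{1}
$$
By the M-test, we may let $h\to0$ term by term in (1), from one side or both, whenever the terms have limits and a summable bound independent of $h$.

The classical series
$$
\sum_{d\ge1}\frac{e^{2\pi idy}}d=-\log(1-e^{2\pi iy})=-\log|2\sin\pi y|+i\pi\bigl(\tfrac12-\{y\}\bigr)
$$
converges locally uniformly on $\mathbb R\setminus\mathbb Z$, by Dirichlet's test. Hence
$$
S'(y)=L(y):=-\log|2\sin\pi y|,\qquad C'(y)=\{y\}-\tfrac12\qquad(y\notin\mathbb Z). \tag{2}
$$

### 2.2. The cosine series

By (2) and the continuity of $C$, we have $|D_C|\le\frac12$. Also $C$ has left and right derivatives $C'_-$ and $C'_+$ everywhere. Off $\mathbb Z$ both equal $\{y\}-\frac12$, while on $\mathbb Z$ we have $C'_-=\frac12$ and $C'_+=-\frac12$. So (1) gives, for every $x$,
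$$
(G_k)'_\pm(x)=2\pi^2\sum_{m\ge1}\frac{C'_\pm(mx)}{m^k}.
$$
If $x$ is irrational, no $mx$ is an integer, and the two one-sided derivatives agree. If $x=p/q$ in lowest terms, then
$$
(G_k)'_-(x)-(G_k)'_+(x)=2\pi^2\sum_{q\mid m}\frac1{m^k}=\frac{2\pi^2\zeta(k)}{q^k}.
$$
This proves (B).

### 2.3. The sine series

Put $\lambda(y)=\log(1/\|y\|)$, and set $\lambda=L=+\infty$ on $\mathbb Z$. The inequalities $4\|y\|\le|2\sin\pi y|\le\min(2,2\pi\|y\|)$ and $\|y\|\le\frac12$ give
$$
L\ge-\log2,\qquad |L|\le\lambda,\qquad L\ge\lambda-2. \tag{3}
$$
By (2) and the continuity of $S$, the quotient $D_S(y,u)$ is the mean of $L$ over the interval between $y$ and $y+u$. Since $L:\mathbb R\to[-\log2,+\infty]$ is continuous, for every real $y$ we have
$$
D_S(y,u)\ge-\log2,\qquad \lim_{u\to0}D_S(y,u)=L(y). \tag{4}
$$

**Lemma 1.** *For all real $y$ and all $u\ne0$,*
$$
\text{(a)}\quad|D_S(y,u)|\le\log^+\frac1{|u|}+2,\qquad\qquad
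\text{(b)}\quad|D_S(y,u)|\le\lambda(y)+3 .
$$

*Proof.* (a) Put $X=1/|u|$. Using $|\sin a-\sin b|\le\min(|a-b|,2)$ and $\sum_{d>X}d^{-2}\le2/X$, we get
$$
|D_S(y,u)|\le\sum_{d\le X}\frac1d+\frac X\pi\sum_{d>X}\frac1{d^2}\le1+\log^+X+\frac2\pi .
$$

(b) We may assume $y\notin\mathbb Z$. If $|u|\ge\|y\|/2$, then $\log^+(1/|u|)\le\lambda(y)+\log2$, and (b) follows from (a). Otherwise every $t$ between $y$ and $y+u$ has $\|t\|\ge\|y\|/2$, so $|L(t)|\le\lambda(t)\le\lambda(y)+\log2$. The mean $D_S(y,u)$ obeys the same bound. ∎

Fix $x$ and put
$$
\Lambda(x)=\sum_{m\ge1}\frac{\lambda(mx)}{m^k}\in(0,+\infty].
$$

*Case 1: $\Lambda(x)<\infty$.* By Lemma 1(b), the terms of the first sum in (1) have the summable bound $(\lambda(mx)+3)/m^k$, which is independent of $h$. By (4), $F_k$ is therefore differentiable at $x$, and
$$
F_k'(x)=2\pi\sum_{m\ge1}\frac{L(mx)}{m^k}.
$$

*Case 2: $\Lambda(x)=\infty$.* This includes every rational $x$. By (3), $\sum_m L(mx)/m^k=+\infty$. In (1), apply the limit in (4) to the terms with $m\le M$, and the lower bound in (4) to the rest. This gives
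$$
\liminf_{h\to0}D_{F_k}(x,h)\ge2\pi\sum_{m\le M}\frac{L(mx)}{m^k}-2\pi\zeta(k)\log2 .
$$
Letting $M\to\infty$ shows that $D_{F_k}(x,h)\to+\infty$.

This proves the formula in (A), and shows that the limit is finite exactly when $\Lambda(x)<\infty$. The next lemma completes the proof of (A).

**Lemma 2.** *An irrational $x$ has $\Lambda(x)<\infty$ if and only if it is $k$-Brjuno.*

*Proof.* We use two standard facts [3, Theorems 9, 13 and 19]. The first is
$$
\frac1{2q_{n+1}}<|q_nx-p_n|<\frac1{q_{n+1}}\qquad(n\ge0). \tag{5}
$$
The second is Legendre's theorem: a reduced fraction $p/q$ with $|x-p/q|<1/(2q^2)$ is a convergent of $x$.

By (5), $\lambda(q_nx)\ge\log q_{n+1}$. Since $q_1<q_2<\cdots$, keeping only the terms $m=q_n$ gives
$$
\Lambda(x)\ge\sum_{n\ge1}\frac{\log q_{n+1}}{q_n^k}.
$$

For the converse, split the integers $m\ge1$ into two classes. If $\|mx\|\ge1/(2m)$, then $\lambda(mx)\le\log(2m)$. Otherwise the integer $a$ nearest to $mx$ satisfies $|x-a/m|<1/(2m^2)$. Legendre's theorem, applied to $a/m$ in lowest terms, gives $(a,m)=(jp_n,jq_n)$ for some $n\ge0$ and $j\ge1$. By (5),
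$$
\|mx\|=j\,|q_nx-p_n|>\frac1{2q_{n+1}}.
$$
Summing over both classes,
$$
\Lambda(x)\le\sum_{m\ge1}\frac{\log(2m)}{m^k}+\sum_{n\ge0}\sum_{j\ge1}\frac{\log(2q_{n+1})}{(jq_n)^k}
=\sum_{m\ge1}\frac{\log(2m)}{m^k}+\zeta(k)\sum_{n\ge0}\frac{\log2+\log q_{n+1}}{q_n^k}.
$$
Since $k>1$ and $\sum_{n\ge0}q_n^{-k}\le1+\zeta(k)$, the right side is finite when $x$ is $k$-Brjuno. ∎

### 2.4. The modulus of continuity

For $0<|h|\le1$ and $m\ge1$ we have $\log^+(1/|mh|)\le\log(1/|h|)$. Inserting the two bounds of Lemma 1 into (1) therefore gives
$$
|D_{F_k}(x,h)|\le2\pi\zeta(k)\Bigl(\log\frac1{|h|}+2\Bigr),\qquad
|D_{F_k}(x,h)|\le2\pi\bigl(\Lambda(x)+3\zeta(k)\bigr).
$$
Together with Lemma 2, this proves (C) and completes the proof of the theorem. ∎

## 3. Two remarks

**Removing $(*)$ and $(**)$ adds points.** Define $x=[0;a_1,a_2,\dots]$ recursively by $a_{n+1}=2^{q_n}$. Then $q_n\ge2^n$ and $2^{q_n}\le q_{n+1}\le4^{q_n}$, so
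$$
\sum_{n\ge0}\frac{\log q_{n+1}}{q_n^2}\le\sum_{n\ge0}\frac{\log4}{q_n}<\infty,
\qquad
\frac{\log q_{n+2}}{q_n^2}\ge\frac{2^{q_n}\log2}{q_n^2}\to\infty .
$$
Thus $x$ is $k$-Brjuno for every $k\ge2$ but satisfies neither $(*)$ nor $(**)$. It is also a Liouville number, since $|x-p_n/q_n|<2^{-q_n}$. Our theorem shows that $F_k$ and $G_k$ are differentiable at $x$ for all $k\ge2$, whereas neither [8, Theorem 2] nor the Hölder exponent decides this.

**The constant $2\pi\zeta(k)$ in (C) is optimal.** Let $x=p/q$ in lowest terms. Since $L(t)=\log(1/|t|)+O(1)$ near $0$, the ratio $D_S(mx,mh)/\log(1/|h|)$ tends to $1$ as $h\to0$ when $q\mid m$. It tends to $0$ otherwise, by (4). By Lemma 1(a), its absolute value is at most $3$ for $|h|\le1/e$. So (1) gives
$$
F_k\Bigl(\frac pq+h\Bigr)-F_k\Bigl(\frac pq\Bigr)\sim\frac{2\pi\zeta(k)}{q^k}\,h\log\frac1{|h|}\qquad(h\to0),
$$
and $q=1$ shows optimality. For $k=2$ this coefficient is $\pi^3/(3q^2)$ and the jump in (B) is $\pi^4/(3q^2)$. Both agree with the values obtained in [8] from the functional equation.

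## References

[1] F. Broucke and J. Vindas, *The pointwise behavior of Riemann's function*, arXiv:2109.08499.

[2] H. Davenport, *On some infinite series involving arithmetical functions*, Quart. J. Math. Oxford **8** (1937), 8–13.

[3] A. Ya. Khinchin, *Continued Fractions*, University of Chicago Press, 1964.

[4] S. B. Lee, S. Marmi, I. Petrykiewicz and T. I. Schindler, *Regularity properties of $k$-Brjuno and Wilton functions*, arXiv:2106.07298.

[5] C. Pastor, *On the regularity of fractional integrals of modular forms*, arXiv:1603.06491.

[6] I. Petrykiewicz, *Hölder regularity of arithmetic Fourier series arising from modular forms*, arXiv:1311.0655.

[7] I. Petrykiewicz, *Note on the differentiability of arithmetic Fourier series arising from Eisenstein series*, C. R. Math. **352** (2014), 273–276.

[8] I. Petrykiewicz, *Differentiability of arithmetic Fourier series arising from Eisenstein series*, arXiv:1411.5871.

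[9] T. Rivoal, *On the convergence of Diophantine Dirichlet series*, Proc. Edinb. Math. Soc. **55** (2012), 513–541.
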